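\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}[1]{\frac{\rd #1}{2\pi\ri}}

\title{A last passage identity for the sorting times of the\\ multi-species TASEP with species-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a permutation of $1,\ldots,n$ in which two neighbors $a>b$ standing in the wrong order exchange places at rate $\beta_a-\alpha_b$. Let $U_k$ be the time of the last exchange across the $k$-th bond. Starting from the reversed order, we prove that $(U_1,\ldots,U_{n-1})$ has the joint law of the last passage times in an inhomogeneous staircase. More generally, we show that such an identity holds, with the staircase replaced by the set of inversions, exactly when the initial permutation avoids the patterns $3241$ and $4132$. For every $2143$-avoiding initial permutation, we express the distribution function of the total sorting time as a determinant of contour integrals.

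This extends the theorem of Zhang (2023) on the oriented swap process, where all rates are equal, and the result of Maga and T\'oth (2026) on a single cut. The proof combines an interchange symmetry, checked here using the characteristic function of Liu and Tripathi (2026), with a dimension count that turns equalities of marginal laws into an equality of joint laws. As an application, for the rates $a-b$ we show that the sorting time is $3\log n$ plus a Gumbel variable in the limit, and that the rescaled position of the last exchange has limiting density $6x(1-x)$.
\end{abstract}

\section{Introduction}

In a recent paper, Maga and T\'oth \cite{MT26} studied how long a row of particles with different speeds takes to sort itself by overtaking, and related this question to directed last passage percolation (DLPP). We begin with the model, in a more general form, and with their result.

Fix $n\ge2$ and real numbers $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_n$ such that
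\begin{equation}\label{eq:rates}
r_{ab}:=\beta_a-\alpha_b>0\qquad\text{for all }a>b.
\end{equation}
A state is a permutation of $1,\ldots,n$, written as a word, and the initial state is denoted by $\sigma$. Whenever a letter $a$ stands immediately to the left of a smaller letter $b$, the two are exchanged at rate $r_{ab}$. This is the multi-species totally asymmetric simple exclusion process (TASEP) with the rates considered in \cite{Can16}. If $\alpha_a=\beta_a$ for all $a$, the parameters are speeds and we get the overtaking process of \cite{Kar99,MT26}. If $\alpha_a=0$ and $\beta_a=1$, we get the oriented swap process of \cite{AHR09}, up to a relabeling.

For $1\le k<n$, let $U_k$ be the first time at which the first $k$ letters are $1,\ldots,k$ in some order. This is also the time of the last exchange between the positions $k$ and $k+1$, or $0$ if there is none. The word becomes increasing at the \emph{sorting time} $T:=\max_kU_k$.

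On the DLPP side, consider the set of inversions
\begin{equation}
D(\sigma):=\{(a,b):a>b,\ a\text{ is to the left of }b\text{ in }\sigma\},\qquad B_k:=\{(a,b)\in D(\sigma):b\le k<a\}.
\end{equation}
We regard $(a,b)$ as a cell in row $a$ and column $b$, and give the cells independent exponential weights $w_{ab}$ of rates $r_{ab}$. A set of cells is \emph{nested} if the intervals $[b,a]$ are totally ordered by inclusion. Define
\begin{equation}
V_k:=\max\Big\{\sum_{e\in\pi}w_e:\ \pi\subset B_k\text{ is nested}\Big\}.
\end{equation}
For the reversed permutation $n\cdots21$, the set $D(\sigma)$ is a staircase, and $V_k$ is the usual last passage time from the corner $(n,1)$ to the boundary cell $(k+1,k)$.

Maga and T\'oth showed that the time needed to sort a cut between fast and slow particles keeps its law if overtaking within each group is forbidden. In our notation this reads as follows.

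\begin{prop}[\cite{MT26}]\label{prop:MT}
Suppose $\alpha_a=\beta_a$ for all $a$, and $\sigma=n\cdots21$. For each fixed $k$, the variables $U_k$ and $V_k$ have the same law.
\end{prop}

The two groups change with $k$, so this statement determines neither the joint law of the $U_k$ nor the law of $T$. To our knowledge, these have been identified only when all rates are equal. The purpose of this paper is to find them for general rates. Recall that $\sigma$ \emph{avoids} a pattern if no subword of $\sigma$ is in the same relative order as the pattern.

\begin{thm}\label{thm:main}
Assume \eqref{eq:rates}. For every $\sigma$ and all $t_1,\ldots,t_{n-1}>0$,
\begin{equation}\label{eq:ineq}
\prob(U_k\le t_k\text{ for all }k)\ \ge\ \prob(V_k\le t_k\text{ for all }k).
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
(U_1,\ldots,U_{n-1})\overset{d}{=}(V_1,\ldots,V_{n-1})
\end{equation}
holds if and only if $\sigma$ avoids $3241$ and $4132$. In particular, it holds for $\sigma=n\cdots21$.
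\end{thm}

\begin{rmk}
For equal rates and $\sigma=n\cdots21$, the identity \eqref{eq:main} was conjectured by Bisi, Cunden, Gibbons and Romik \cite{BCGR22}. Bufetov, Gorin and Romik \cite{BGR22} proved that the two maxima have the same law, and Zhang \cite{Zha23} proved the conjecture. These works rest on the shift invariance of colored vertex models \cite{BGW22,Gal21}. We do not know a version of that symmetry for the rates \eqref{eq:rates}, and our proof does not use it. Letting $t\to0$ in $\prob(T\le t)=\prob(\max_kV_k\le t)$ recovers Stanley's theorem \cite{Sta84} that the reversed permutation has as many reduced words as the staircase has standard tableaux.
\end{rmk}

\begin{rmk}
Both sides of \eqref{eq:ineq} are entire functions of the parameters. The left side is built from matrix exponentials, and the right side is an integral over a bounded polytope. Hence, if $\sigma$ avoids the two patterns, \eqref{eq:main} remains true when $r_{ab}>0$ is required only for $(a,b)\in D(\sigma)$. This covers words with repeated species, after equal letters are labeled in increasing order from left to right.
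\end{rmk}

\subsection{Determinant formulas for the sorting time}

For the single variable $T$, we may also reorder the rows and columns. Write $I_a:=\{b:(a,b)\in D(\sigma)\}$. If $\sigma$ avoids $2143$, these sets are totally ordered by inclusion. Indeed, if $a<a'$, $b\in I_a\setminus I_{a'}$ and $b'\in I_{a'}\setminus I_a$, then $a\,b\,a'\,b'$ is a subword with pattern $2143$.

\begin{thm}\label{thm:T}
Assume \eqref{eq:rates}.
\begin{enumerate}
\item[(i)] For every $\sigma$, the law of $T$ depends only on the array $(r_{ab})_{(a,b)\in D(\sigma)}$, up to permuting rows, permuting columns, and deleting empty rows and columns.
\item[(ii)] Suppose $\sigma$ avoids $2143$ and is not the identity. List the nonempty rows as $a_1,\ldots,a_p$ with $I_{a_1}\subset\cdots\subset I_{a_p}$. Then
\begin{equation}\label{eq:Tdet}
\prob(T\le t)=\prod_{(a,b)\in D(\sigma)}r_{ab}\cdot\det\left[\oint\frac{z^{i-1}e^{t(z-\beta_{a_j})}}{\prod_{\ell=1}^j(z-\beta_{a_\ell})\prod_{b\in I_{a_j}}(z-\alpha_b)}\dd{z}\right]_{i,j=1}^p,
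\end{equation}
where the contour encloses all poles.
\end{enumerate}
\end{thm}

For the reversed permutation, $p=n-1$, $a_j=j+1$ and $I_{a_j}=\{1,\ldots,j\}$. For instance, with $n=3$ and all rates equal to $1$, the formula gives $1-2te^{-t}-e^{-2t}$. When $\max_b\alpha_b<\min_a\beta_a$, Corollary \ref{cor:Fredholm} below rewrites \eqref{eq:Tdet} as a Fredholm determinant.

\subsection{Application to evenly spaced speeds}

In the oriented swap process, $T$ has GOE Tracy--Widom fluctuations \cite{BGR22}. The overtaking process with evenly spaced speeds behaves differently.

\begin{thm}\label{thm:Gumbel}
Let $\alpha_a=\beta_a=a$ and $\sigma=n\cdots21$. As $n\to\infty$, the points $(k/n,\,U_k-3\log n)$, $1\le k<n$, converge in law to a Poisson process on $[0,1]\times(-\infty,\infty]$ with intensity $x(1-x)e^{-s}\,\rd x\,\rd s$. In particular,
\begin{equation}
\lim_{n\to\infty}\prob(T\le3\log n+s)=\exp\left(-e^{-s}/6\right).
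\end{equation}
The position of the last exchange, divided by $n$, is asymptotically independent of $T-3\log n$ and has limiting density $6x(1-x)$.
\end{thm}

\subsection{Idea of the proof}

We start from an interchange symmetry, which we check using a result of Liu and Tripathi \cite{LT26}. Their determinant identity shows that the law of a path-to-point time in inhomogeneous DLPP depends on the boundary only through a \emph{characteristic function}, which is any solution of a certain linear system. We observe that an exchange within one side of a cut replaces this system by an equivalent one. As a result, their Fredholm determinant solves the backward equation of the multi-species process. This gives the law of each $U_k$ for all $\sigma$ and all rates. The underlying symmetry goes back to Weber's theorem on interchanging queues \cite{Web79}, and for $\alpha_a=\beta_a$ the conclusion is essentially that of \cite{MT26}.

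To pass to joint laws, we encode the trajectories of the process as a basis of a polynomial ring, built from minors. The time $U_k$ bounds a degree of the corresponding basis element. The marginal identity shows that this bound is asymptotically sharp for each $k$, and linear algebra then shows that it is sharp for all $k$ at once. Bases made of products of minors, and their leading terms, are classical \cite{Hod43,Stu90}. Our recursive construction is similar in spirit to the Seshadri stratifications of \cite{CFL23}. We prove all the algebraic facts that we use.

The rest of the paper is arranged as follows. Section \ref{sec:cut} treats a single cut. In Section \ref{sec:poly}, we express the joint law of the $U_k$ through dimensions of spaces of polynomials. Theorems \ref{thm:main} and \ref{thm:T} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:Gumbel} in Section \ref{sec:app}.

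\section{Verification of the identity for a single cut}\label{sec:cut}

\subsection{Path-to-point times and the characteristic function}

In this subsection, $\alpha_1,\ldots,\alpha_m$ and $\beta_1,\ldots,\beta_p$ are arbitrary real numbers. For integers $m=\lambda_0\ge\lambda_1\ge\cdots\ge\lambda_p\ge0$, set
\[
Y_\lambda:=\{(j,h):1\le j\le p,\ \lambda_j<h\le m\}.
\]
Give the cell $(j,h)$ an exponential weight of rate $\beta_j-\alpha_h$, assumed positive on $Y_\lambda$, independently over cells. A \emph{chain} is a set of cells that is totally ordered by the coordinatewise order. Let $L_\lambda$ be the largest weight of a chain in $Y_\lambda$, with $L_\lambda=0$ if $Y_\lambda$ is empty.

The minimal cells of $Y_\lambda$ are the cells $(j,\lambda_j+1)$ with $\lambda_j<\lambda_{j-1}$. Write $\lambda^{+j}$ for $\lambda$ with $\lambda_j$ increased by one. By the lack of memory of the weights, $\Psi_\lambda(t):=\prob(L_\lambda\le t)$ is the unique solution of the finite linear system
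\begin{equation}\label{eq:backward}
\Psi_\lambda'=\sum_{j:\,\lambda_j<\lambda_{j-1}}(\beta_j-\alpha_{\lambda_j+1})\left(\Psi_{\lambda^{+j}}-\Psi_\lambda\right),\qquad\Psi_\lambda(0)=\1_{Y_\lambda=\emptyset}.
\end{equation}

The next formula appears in \cite[proof of Theorem 1.13]{LT26}, where it is deduced from a result of Hong, Liu and Tripathi; see also \cite{JR22}. We check it directly, since we only assume that the rates are positive on $Y_\lambda$.

\begin{lm}\label{lm:det}
With a contour enclosing all poles,
\begin{equation}\label{eq:det}
\Psi_\lambda(t)=\det\left[\oint z^{i-1}e^{t(z-\beta_j)}\varphi_j(z)\dd{z}\right]_{i,j=1}^p,\qquad
\varphi_j(z):=\prod_{\ell=1}^j\frac1{z-\beta_\ell}\prod_{h=\lambda_j+1}^m\frac{\beta_j-\alpha_h}{z-\alpha_h}.
\end{equation}
\end{lm}

\begin{proof}
At $t=0$, the $(i,j)$ entry vanishes if $i<j+m-\lambda_j$, by the decay of the integrand at infinity. So the matrix is triangular. Its $j$-th diagonal entry is $1$ if $\lambda_j=m$ and $0$ otherwise. This is the initial condition in \eqref{eq:backward}.

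The derivative of the determinant is a sum over $j$, in whose $j$-th term $\varphi_j$ is replaced by $(z-\beta_j)\varphi_j$. Suppose $\lambda_j=\lambda_{j-1}$. Then $(z-\beta_j)\varphi_j$ is a constant multiple of $\varphi_{j-1}$ if $j\ge2$, and equals $1$ if $j=1$. In both cases the term vanishes. If $\lambda_j<\lambda_{j-1}$, then
\[
(z-\beta_j)\varphi_j=(\beta_j-\alpha_{\lambda_j+1})(\varphi_j^+-\varphi_j),
\]
where $\varphi_j^+$ is the $j$-th function for $\lambda^{+j}$. Hence the determinant solves \eqref{eq:backward}.
\end{proof}

We use the identity of Liu and Tripathi in the following form.

\begin{thm}[{\cite[Theorem 1.2, Remark 1.3 and Section 1.1.1]{LT26}}]\label{thm:LT}
Let $\Omega$ be a simply connected domain, $\rC\subset\Omega$ a simple closed contour enclosing $\beta_1,\ldots,\beta_p$, and $\Gamma$ a simple closed contour disjoint from $\Omega$. Let $\psi,f_1,\ldots,f_p$ be analytic in $\Omega$ and continuous on $\Gamma$. Assume that $\psi$ has no zero in $\Omega$ and that $f_j(\beta_j)\ne0$. Put $F_j(z):=f_j(z)/\prod_{\ell\le j}(z-\beta_\ell)$. Suppose $\ch(v,u)$ is analytic in $v\in\Omega$ and satisfies
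\begin{equation}\label{eq:ch}
\oint_\rC F_j(v)\,\ch(v,u)\dd{v}=-F_j(u),\qquad u\in\Gamma,\quad1\le j\le p.
\end{equation}
Then
\[
\det\left[\oint_{\rC\cup\Gamma}\psi(z)F_j(z)\prod_{\ell<i}(z-\beta_\ell)\dd{z}\right]_{i,j=1}^p=\prod_{j=1}^p\psi(\beta_j)f_j(\beta_j)\cdot\det(\rI-K),
\]
where $K$ acts on $L^2(\Gamma,\rd u/2\pi\ri)$ with kernel
\begin{equation}\label{eq:K}
K(u_1,u_2)=\oint_\rC\frac{\psi(u_2)}{\psi(v)}\prod_{\ell=1}^p\frac{u_2-\beta_\ell}{v-\beta_\ell}\cdot\frac{\ch(v,u_1)}{u_2-v}\dd{v}.
\end{equation}
\end{thm}

A solution of \eqref{eq:ch} is called a characteristic function. One always exists, because the system is triangular with nonzero diagonal in the basis $\prod_{\ell<i}(v-\beta_\ell)$, $1\le i\le p$.

\begin{cor}\label{cor:Fredholm}
Suppose $\max_h\alpha_h<c<\min_j\beta_j$. Take $\Omega=\{\mathrm{Re}\,z>c\}$, a circle $\Gamma\subset\{\mathrm{Re}\,z<c\}$ around the $\alpha_h$, and
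\[
\psi(z)=e^{tz}\prod_{h=1}^m(z-\alpha_h)^{-1},\qquad f_j(z)=\prod_{h=1}^{\lambda_j}(z-\alpha_h).
\]
Then $\Psi_\lambda(t)=\det(\rI-K)$ for any choice of characteristic function.
\end{cor}

\begin{proof}
In \eqref{eq:det}, row operations replace $z^{i-1}$ by $\prod_{\ell<i}(z-\beta_\ell)$, and the contour splits into $\rC\cup\Gamma$. Since $e^{t(z-\beta_j)}\varphi_j(z)=\psi(z)F_j(z)/(\psi(\beta_j)f_j(\beta_j))$, Theorem \ref{thm:LT} applies.
\end{proof}

Under a stronger separation assumption, \cite[Theorem 1.9]{LT26} gives such a function $\ch$ as a random walk hitting expectation. We only need the freedom in its choice.

\begin{lm}\label{lm:swap}
Suppose $\max_h\alpha_h<\min_j\beta_j$. Then $\Psi_\lambda(t)$ is unchanged by each of the following operations:
\begin{enumerate}
\item[(a)] exchanging $\beta_j$ and $\beta_{j+1}$, if $\lambda_j=\lambda_{j+1}$;
\item[(b)] exchanging $\alpha_h$ and $\alpha_{h+1}$, if no $\lambda_j$ equals $h$.
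\end{enumerate}
\end{lm}

\begin{proof}
Apart from $\ch$, the kernel \eqref{eq:K} is symmetric in the $\alpha$'s and in the $\beta$'s. The system \eqref{eq:ch} depends only on the linear span of $F_1,\ldots,F_p$. Operation (b) changes none of these functions. Operation (a) changes only $F_j$, which becomes
\[
(z-\beta_j)F_{j+1}=F_j+(\beta_{j+1}-\beta_j)F_{j+1}.
\]
So the same $\ch$ serves before and after the exchange, and $K$ is unchanged.
\end{proof}

\subsection{The law of $U_k$}

We return to the parameters \eqref{eq:rates} and fix $k$. Given a permutation $\tau$, list its letters larger than $k$ from right to left, and call them rows. List the other letters from left to right, and call them columns. Let $\lambda_j$ be the number of columns to the left of the $j$-th row. The inversions $(a,b)$ of $\tau$ with $b\le k<a$ then form the shape $Y_\lambda$. Let $L_k(\tau)$ be the time $L_\lambda$, where row $a$ has parameter $\beta_a$ and column $b$ has parameter $\alpha_b$. By \eqref{eq:rates}, all the column parameters are smaller than all the row parameters.

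\begin{prop}\label{prop:cut}
For every $\sigma$ and $k$, we have $U_k\overset{d}{=}L_k(\sigma)$.
\end{prop}

\begin{proof}
Put $\Psi(\tau,t):=\prob(L_k(\tau)\le t)$. Call $(a,b)$ a \emph{descent} of $\tau$ if $a>b$ and $a$ is the left neighbor of $b$. Let $\tau^{ab}$ be the result of exchanging them. The descents with $b\le k<a$ are the minimal cells of $Y_\lambda$, and exchanging one of them deletes that cell. If $a$ and $b$ lie on the same side of the cut, then $\Psi(\tau^{ab},t)=\Psi(\tau,t)$ by Lemma \ref{lm:swap}. Therefore \eqref{eq:backward} can be written as
\[
\partial_t\Psi(\tau,t)=\sum_{\text{all descents }(a,b)}r_{ab}\left(\Psi(\tau^{ab},t)-\Psi(\tau,t)\right).
\]
This is the backward equation of the multi-species process. The initial value $\Psi(\tau,0)$ is the indicator that the first $k$ letters of $\tau$ are $1,\ldots,k$, and this set of states is absorbing. Hence $\Psi(\sigma,t)=\prob(U_k\le t)$.
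\end{proof}

\section{Polynomial representation of the joint law}\label{sec:poly}

Throughout this section, $D=D(\sigma)$ and $w=(w_e)_{e\in D}$ are the exponential weights. Rows and columns are treated as separate index sets.

\subsection{Degrees along matrices of rank one}

Let $X$ be the matrix with an indeterminate $x_e$ in each cell $e\in D$ and zeros elsewhere. We work in the ring $\mathbb{C}[x_e:e\in D]$. The \emph{multidegree} of a monomial $x^z$, $z\in\mathbb{Z}_{\ge0}^D$, is the list of the row sums and column sums of $z$. A subspace $E$ is \emph{graded} if it is the direct sum of its components $E_\mu$ of fixed multidegree $\mu$. These components are finite dimensional.

Because $r_{ab}=\beta_a-\alpha_b$, the number $\sum_er_ez_e$ depends only on the multidegree $\mu$ of $x^z$. We denote it by $r(\mu)$. For a graded subspace $E$ and $N\ge1$, define
\begin{equation}
\mm_N(E):=\prod_{e\in D}\left(1-e^{-r_e/N}\right)\sum_\mu e^{-r(\mu)/N}\dim E_\mu.
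\end{equation}
Suppose $E$ has a basis indexed by a set $Z\subset\mathbb{Z}_{\ge0}^D$, whose $z$-th element is homogeneous with the multidegree of $x^z$. The variables $\lfloor Nw_e\rfloor$ are independent and geometric with ratios $e^{-r_e/N}$, so
\begin{equation}\label{eq:count}
\mm_N(E)=\prob(\lfloor Nw\rfloor\in Z).
\end{equation}

A \emph{rectangle} is a nonempty product $R=I\times J\subset D$ of a set of rows and a set of columns, which need not be consecutive. For a polynomial $f$, let $\deg_Rf$ be the degree in $s$ of
\[
f(X+s\,uv^{\mathsf T}),
\]
where $u$ and $v$ are vectors of indeterminates supported on $I$ and $J$. For $B\subset D$, let $\deg_Bf$ be the maximum of $\deg_Rf$ over the rectangles $R\subset B$, and $0$ if $B$ is empty. For real $m\ge0$, set
\begin{equation}
\cF^B_m:=\{f:\deg_Bf\le m\}.
\end{equation}
This subspace is preserved by rescaling the rows and columns of $X$, so it is graded. Also, $\deg_B(fg)\le\deg_Bf+\deg_Bg$.

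If $M\subset D$ consists of cells in distinct rows and distinct columns, let $\Delta_M$ be the minor of $X$ on these rows and columns. We choose its sign so that $\prod_{e\in M}x_e$ has coefficient $1$.

\begin{lm}\label{lm:minor}
We have $\deg_B\Delta_M\le1$ for every $B$. If $M\cap B_k=\emptyset$, then $\deg_{B_k}\Delta_M=0$.
\end{lm}

\begin{proof}
A determinant is affine along a direction of rank one. For the second claim, note that a cell of $D$ with row at most $k$ has column at most $k$. So every monomial of $\Delta_M$ contains exactly
\[
\#\{\text{columns of }M\text{ that are}\le k\}-\#\{\text{rows of }M\text{ that are}\le k\}
\]
variables from $B_k$. If $M\cap B_k=\emptyset$, this number is zero.
\end{proof}

\subsection{Leading monomials and chains}

Fix any linear order on the rows and any linear order on the columns. These give a coordinatewise order on $D$, and hence a notion of chain. For $B\subset D$, let $G_B(z)$ be the maximum of $\sum_{e\in\pi}z_e$ over chains $\pi\subset B$. We call $B$ \emph{closed} if, for every chain in $B$, the product of its set of rows and its set of columns is contained in $B$.

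Number the rows and the columns $1,2,\ldots$ in the chosen orders. Take $\omega_{ij}$ to be a small perturbation of $-ij$, such that the $\omega_{ij}$ are linearly independent over $\mathbb{Q}$ and
\begin{equation}\label{eq:Monge}
\omega_{ij}+\omega_{i'j'}<\omega_{ij'}+\omega_{i'j}\qquad\text{for }i<i',\ j<j'.
\end{equation}
The \emph{leading exponent} of $f\neq0$ is the exponent $z$ occurring in $f$ with the largest value of $\omega\cdot z$. It is unique, and it is additive under products.

\begin{lm}\label{lm:lead}
If $B$ is closed and $f$ has leading exponent $z$, then $G_B(z)\le\deg_Bf$.
\end{lm}

\begin{proof}
Let $\pi\subset B$ be a nonempty chain, and let $R=I\times J\subset B$ be the product of its rows and columns. Extend $\pi$ to a monotone lattice path $\hat\pi$ in $R$ that joins the least cell to the greatest cell. Each step of $\hat\pi$ enters a new row or a new column. Hence there are real numbers $c_i,d_j$ such that $\delta_{ij}:=\omega_{ij}-c_i-d_j$ vanishes on $\hat\pi$.

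We claim that $\delta>0$ on $R\setminus\hat\pi$; this is the standard fact about Monge arrays. Let $j<j'$ be consecutive in $J$. By \eqref{eq:Monge}, $\delta_{ij'}-\delta_{ij}$ is strictly decreasing in $i$. It vanishes in the row where $\hat\pi$ steps from $j$ to $j'$. Now fix a row $i$. The steps to the right of the part of $\hat\pi$ in this row are taken in later rows, and those to its left are taken in earlier rows. So $\delta_{ij}$ strictly increases as $j$ moves away from $\hat\pi$ in either direction. This proves the claim.

Substitute $x_e=y^{\omega_e}$, $u_i=y^{c_i}$ and $v_j=y^{d_j}$, with $y>1$. The entry of $X+suv^{\mathsf T}$ at $e\in R$ becomes $y^{\omega_e}(1+sy^{-\delta_e})$. As $y\to\infty$, we get, coefficient by coefficient in $s$,
\[
y^{-\omega\cdot z}f(X+suv^{\mathsf T})\longrightarrow\gamma\,(1+s)^{\sum_{e\in\hat\pi}z_e},
\]
where $\gamma\ne0$ is the coefficient of $x^z$ in $f$. Therefore $\deg_Rf\ge\sum_{e\in\pi}z_e$.
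\end{proof}

By Gaussian elimination in each multidegree, a graded subspace has a homogeneous basis indexed by the leading exponents of its elements. Since $G_B(\lfloor Nw\rfloor)\ge NG_B(w)-|D|$, Lemma \ref{lm:lead} and \eqref{eq:count} give the following bound. If $A_1,\ldots,A_q\subset D$ are closed for the same pair of orders, then
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\mm_N\Big(\bigcap_i\cF^{A_i}_{Nt_i}\Big)\le\prob\left(G_{A_i}(w)\le t_i\text{ for all }i\right).
\end{equation}

For lower bounds we use explicit polynomials. Put $Q_0:=1$. For $z\ne0$, let $M$ be the set of minimal cells in the support of $z$, and put $Q_z:=\Delta_MQ_{z-\1_M}$. We call the order in which the rows decrease in value and the columns increase in value the \emph{nesting order}. Its chains are the nested sets, so $G_{B_k}(w)=V_k$ in this order.

\begin{lm}\label{lm:Q}
The polynomial $Q_z$ is homogeneous with leading exponent $z$, and $\deg_DQ_z\le G_D(z)$. In the nesting order we also have $\deg_{B_k}Q_z\le G_{B_k}(z)$ for every $k$.
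\end{lm}

\begin{proof}
The set $M$ is an antichain. Any other matching of its rows with its columns contains a pair $(i,j),(i',j')$ with $i<i'$ and $j<j'$. By \eqref{eq:Monge}, exchanging $j$ and $j'$ increases its $\omega$-weight. So $\Delta_M$ has leading exponent $\1_M$, and the first claim follows.

Let $B=D$, or let $B=B_k$ in the nesting order. In both cases, a cell of $D$ that lies below a cell of $B$ belongs to $B$. Suppose $M$ meets $B$. Then every chain in $B$ of maximal $z$-weight contains a cell of $M$, since otherwise its part in the support of $z$ could be extended downwards. Hence $G_B(z-\1_M)=G_B(z)-1$, while $\deg_B\Delta_M\le1$. If $M$ misses $B$, then $B=B_k$, so $\deg_B\Delta_M=0$ by Lemma \ref{lm:minor}, and $G_B$ is unchanged. Induction on $\sum_ez_e$ completes the proof.
\end{proof}

\subsection{A basis indexed by trajectories}

We realize the process as a function of the weights $w$. In state $\tau$, let the weights of all descents of $\tau$ decrease at unit speed, while the other weights stay fixed. When the weight of a descent $e$ reaches zero, perform the exchange. The new state $\tau^e$ satisfies $D(\tau^e)=D(\tau)\setminus\{e\}$.

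By lack of memory, the remaining weights after each exchange are again independent exponentials with rates $r_e$. So ties have probability zero, and we obtain the multi-species process. The first $k$ letters of $\tau$ differ from $\{1,\ldots,k\}$ exactly when $\tau$ has a descent in $B_k$. Hence
\begin{equation}\label{eq:Usum}
U_k=\text{the sum of the holding times in the states that have a descent in }B_k.
\end{equation}
In particular, $U_k$ is given by finitely many linear forms in $w$, so it has no atom in $(0,\infty)$.

We now imitate this construction with integer weights. For $\tau$ with $D(\tau)\subset D$ and $z\in\mathbb{Z}_{\ge0}^{D(\tau)}$, we define a polynomial $P_{\tau,z}$ recursively. If $\tau$ is the identity, put $P_{\tau,z}:=1$. Otherwise let $M=\{e_1,\ldots,e_q\}$ be the descents of $\tau$, listed from left to right. Let $h:=\min_iz_{e_i}$, and let $\ell$ be the first index with $z_{e_\ell}=h$. Put
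\begin{equation}\label{eq:P}
z':=z-h\1_M-\1_{\{e_1,\ldots,e_{\ell-1}\}},\qquad P_{\tau,z}:=\Delta_M^h\,x_{e_1}\cdots x_{e_{\ell-1}}\,P_{\tau^{e_\ell},z'}.
\end{equation}
Here $z'\ge0$ and $z'_{e_\ell}=0$, so $z'$ can be read as a vector indexed by $D(\tau^{e_\ell})$. The minor $\Delta_M$ is always taken in the full matrix $X$. By induction, $P_{\tau,z}$ is homogeneous with the multidegree of $x^z$.

\begin{lm}\label{lm:basis}
The polynomials $P_z:=P_{\sigma,z}$, $z\in\mathbb{Z}_{\ge0}^D$, are linearly independent. There are functions $\tilde U_k$ on $\mathbb{Z}_{\ge0}^D$ such that
\[
\deg_{B_k}P_z\le\tilde U_k(z)\qquad\text{and}\qquad N^{-1}\tilde U_k(\lfloor Nw\rfloor)\to U_k\quad\text{almost surely}.
\]
\end{lm}

\begin{proof}
We show, by induction on $|D(\tau)|$, that the $P_{\tau,z}$ are linearly independent even after all variables outside $D(\tau)$ are set to zero. This is clear for the identity.

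Suppose $\tau$ is not the identity. Its descents are the cells $(\tau_i,\tau_{i+1})$ with $\tau_i>\tau_{i+1}$, and a cell $(\tau_i,\tau_{j+1})$ can lie in $D(\tau)$ only if $i\le j$. So, after the substitution, $\Delta_M$ is the determinant of a triangular matrix and equals $x_{e_1}\cdots x_{e_q}$.

Suppose there is a nontrivial linear relation. The triple $(h,\ell,z')$ determines $z$. Take the lexicographically smallest pair $(h,\ell)$ that occurs in the relation. Every term is divisible by $(x_{e_1}\cdots x_{e_q})^hx_{e_1}\cdots x_{e_{\ell-1}}$. After dividing, the terms with a larger pair are still divisible by $x_{e_\ell}$. Setting $x_{e_\ell}=0$ gives a nontrivial relation among the $P_{\tau^{e_\ell},z'}$, with all variables outside $D(\tau^{e_\ell})$ equal to zero. This contradicts the induction hypothesis.

Let $\tilde U_k(z)$ be $n^3$ plus the sum of the exponents $h$ over those steps of the recursion for $P_{\sigma,z}$ at which $M$ meets $B_k$. The recursion produces fewer than $n^3$ single variables, each of degree at most one. So Lemma \ref{lm:minor} gives the degree bound.

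Finally, fix $w$ for which the continuous construction has no ties. There are only $|D|$ steps. By induction over these steps, for large $N$ the recursion started from $\lfloor Nw\rfloor$ visits the same states as the continuous construction, and its weights differ from $N$ times the continuous weights by a bounded amount. The convergence now follows from \eqref{eq:Usum}.
\end{proof}

The next proposition is the step from marginal laws to joint laws.

\begin{prop}\label{prop:key}
For every $\sigma$, every nonempty $\cK\subset\{1,\ldots,n-1\}$ and all $t_k>0$,
\begin{equation}\label{eq:key}
\lim_{N\to\infty}\mm_N\Big(\bigcap_{k\in\cK}\cF^{B_k}_{Nt_k}\Big)=\prob(U_k\le t_k\text{ for all }k\in\cK).
\end{equation}
\end{prop}

\begin{proof}
Write $\cF_k:=\cF^{B_k}_{Nt_k}$, and let $\cS_k$ be the span of the $P_z$ with $\tilde U_k(z)\le Nt_k$. By Lemma \ref{lm:basis}, $\cS_k\subset\cF_k$. The $P_z$ are linearly independent, so $\bigcap_k\cS_k$ is spanned by those that satisfy all the inequalities. From \eqref{eq:count} and Lemma \ref{lm:basis} we obtain
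\begin{equation}\label{eq:S}
\mm_N(\cS_k)\to\prob(U_k\le t_k),\qquad\mm_N\Big(\bigcap_{k\in\cK}\cS_k\Big)\to\prob(U_k\le t_k\text{ for all }k\in\cK).
\end{equation}

Now order the rows from right to left and the columns from left to right, according to their positions in $\sigma$. In this order $B_k$ is a shape $Y_\lambda$. It is closed, because it contains the whole rectangle spanned by a chain as soon as it contains the least cell of the chain. Moreover, $G_{B_k}(w)$ has the law of $L_k(\sigma)$. By \eqref{eq:upper} and Proposition \ref{prop:cut},
\[
\limsup_{N\to\infty}\mm_N(\cF_k)\le\prob(L_k(\sigma)\le t_k)=\prob(U_k\le t_k).
\]
Together with \eqref{eq:S}, this shows that $\mm_N(\cF_k)-\mm_N(\cS_k)\to0$ for each $k$.

The natural map $\bigcap_k\cF_k\to\bigoplus_k\cF_k/\cS_k$ preserves multidegrees, and its kernel is $\bigcap_k\cS_k$. Hence
\[
0\le\mm_N\Big(\bigcap_{k\in\cK}\cF_k\Big)-\mm_N\Big(\bigcap_{k\in\cK}\cS_k\Big)\le\sum_{k\in\cK}\big(\mm_N(\cF_k)-\mm_N(\cS_k)\big)\longrightarrow0.
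\]
The second limit in \eqref{eq:S} now gives \eqref{eq:key}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:T}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We use the nesting order. By Lemma \ref{lm:Q}, the space $\bigcap_k\cF^{B_k}_{Nt_k}$ contains every $Q_z$ with $G_{B_k}(z)\le Nt_k$ for all $k$. These polynomials have distinct leading exponents, so they are linearly independent. Since $G_{B_k}(\lfloor Nw\rfloor)\le NV_k$, formula \eqref{eq:count} gives
\[
\mm_N\Big(\bigcap_k\cF^{B_k}_{Nt_k}\Big)\ge\prob(V_k\le t_k\text{ for all }k).
\]
Letting $N\to\infty$ and using Proposition \ref{prop:key}, we obtain \eqref{eq:ineq}.

Next consider two cells
\begin{equation}\label{eq:pair}
e=(a,b),\quad e'=(a',b')\ \in D,\qquad b<b'<a'<a.
\end{equation}
If $(a,b')\notin D$, then $a'\,b'\,a\,b$ is a subword of $\sigma$ with pattern $3241$. If $(a',b)\notin D$, then $a\,b\,a'\,b'$ is a subword with pattern $4132$. Conversely, an occurrence of either pattern gives a pair \eqref{eq:pair} for which one of these two cells is missing.

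Suppose $\sigma$ avoids both patterns. Then any two nested cells of $B_k$ span a rectangle in $B_k$; this is trivial when they share a row or a column. So every $B_k$ is closed. Now \eqref{eq:upper} and Proposition \ref{prop:key} give the reverse of \eqref{eq:ineq}, and \eqref{eq:main} follows.

Suppose instead that $\sigma$ contains one of the patterns. Take a pair \eqref{eq:pair} with a missing cell, and put $k:=b'$, so that $e,e'\in B_k$. The product $x_ex_{e'}$ is then a minor of $X$, and $\deg_{B_k}(x_ex_{e'})\le1$. For a nonnegative vector $z$, set
\[
h(z):=\min(z_e,z_{e'}),\qquad z^\circ:=z-h(z)\1_{\{e,e'\}},\qquad H(z):=\min\left\{G_{B_k}(z),\ h(z)+G_{B_k}(z^\circ)\right\}.
\]
For integer $z$, both $Q_z$ and $(x_ex_{e'})^{h(z)}Q_{z^\circ}$ are homogeneous with leading exponent $z$. By Lemma \ref{lm:Q}, one of them has $B_k$-degree at most $H(z)$. Choosing that one for each $z$ gives linearly independent polynomials, so $\mm_N(\cF^{B_k}_N)\ge\prob(H(\lfloor Nw\rfloor)\le N)$.

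The function $H$ is continuous and homogeneous of degree one. Hence Proposition \ref{prop:key} yields $\prob(U_k\le1)\ge\prob(H(w)<1)$. We have $H\le G_{B_k}$ everywhere. At the point $\frac34\1_{\{e,e'\}}$ we have $H=\frac34$ and $G_{B_k}=\frac32$. So the event $\{H(w)<1<V_k\}$ has positive probability. As $V_k$ has no atom at $1$,
\[
\prob(U_k\le1)>\prob(V_k\le1),
\]
and \eqref{eq:main} fails. \qed

\subsection{Proof of Theorem \ref{thm:T}}

A rectangle $I\times J\subset D$ satisfies $\min I>\max J$, so it lies in $B_{\max J}$. Therefore $\bigcap_k\cF^{B_k}_m=\cF^D_m$, and Proposition \ref{prop:key} gives
\begin{equation}\label{eq:Tlimit}
\prob(T\le t)=\lim_{N\to\infty}\mm_N\left(\cF^D_{Nt}\right).
\end{equation}
The right-hand side is defined in terms of the array of rates on $D$ alone. It involves neither the labels of the rows and columns nor their order. This proves (i).

For (ii), order the nonempty rows as $a_1,\ldots,a_p$. Order the nonempty columns so that each $I_{a_j}$ is a final segment. Then $D$ is a shape $Y_\lambda$, so it is closed, and $G_D(w)$ has the law of $L_\lambda$. By \eqref{eq:upper}, the limit \eqref{eq:Tlimit} is at most $\prob(L_\lambda\le t)$. The polynomials $Q_z$ with $G_D(z)\le Nt$ give the opposite bound, by Lemma \ref{lm:Q} and \eqref{eq:count}. Thus $T\overset{d}{=}L_\lambda$, and \eqref{eq:Tdet} is Lemma \ref{lm:det}. \qed

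\section{Application: proof of Theorem \ref{thm:Gumbel}}\label{sec:app}

By Theorem \ref{thm:main}, we may replace $(U_k)$ by $(V_k)$. The cell $(a,b)$ now has rate $a-b$, which we call its length. Put $\kappa_k:=k(n-k)$.

We first find the marginal laws. This is the known hard edge law for linearly growing rates (compare \cite{Joh08}), and we include the short argument.

\begin{lm}\label{lm:marginal}
We have $\prob(V_k\le t)=(1-e^{-t})^{\kappa_k}$.
\end{lm}

\begin{proof}
Apply Lemma \ref{lm:det} to the rectangle $B_k$. The poles are simple and lie in $\{1,\ldots,n\}$. By the residue theorem and the Cauchy--Binet formula, $\prob(V_k\le t)$ is a linear combination of the functions
\[
\exp\Big(t\sum_{a\in S}a-t\sum_{a>k}a\Big),\qquad S\subset\{1,\ldots,n\},\quad|S|=n-k.
\]
So it is a polynomial in $e^{-t}$ of degree at most $\kappa_k$. It is $O(t^{\kappa_k})$ as $t\to0$, because $V_k\le t$ forces all $\kappa_k$ weights in $B_k$ to be at most $t$. It tends to $1$ as $t\to\infty$. These properties determine the polynomial.
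\end{proof}

The cell $(k+1,k)$ is the only cell of length one in $B_k$, and it can be added to every nested subset of $B_k$. Hence
\[
V_k=w_{k+1,k}+W_k,
\]
where $W_k$ is the largest weight of a nested subset of $B_k\setminus\{(k+1,k)\}$. The variables $w_{k+1,k}$ are independent standard exponentials, and they are independent of the vector $W=(W_k)$.

By Lemma \ref{lm:marginal}, $V_k$ is distributed as a sum of independent exponentials with rates $1,\ldots,\kappa_k$. Dividing Laplace transforms, we see that $W_k$ is distributed as the same sum without its first term. So $\E e^{\theta W_k}=\prod_{i=2}^{\kappa_k}i/(i-\theta)$ for $\theta<2$. For $\xi_k:=n^{-2}e^{W_k}$ this gives
\begin{equation}\label{eq:moments}
\E\,\xi_k=\frac{k(n-k)}{n^2},\qquad\E\,\xi_k^{3/2}\le C,
\end{equation}
with $C$ independent of $k$ and $n$.

\begin{lm}\label{lm:LLN}
For every interval $J\subset[0,1]$, the following limits hold in probability:
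\[
\frac1n\max_k\xi_k\to0,\qquad\frac1n\sum_{k/n\in J}\xi_k\to\int_Jx(1-x)\,\rd x.
\]
\end{lm}

\begin{proof}
By \eqref{eq:moments}, $\prob(\max_k\xi_k>n^{3/4})\le Cn^{-1/8}$, which gives the first limit. Also, $\E(\xi_k-A)_+\le CA^{-1/2}$ for $A>0$, and the mean of the sum has the stated limit. So it suffices to show that, for fixed $A$, the variance of
\[
\Phi:=\frac1n\sum_{k/n\in J}\min(\xi_k,A)
\]
tends to zero.

The function $\Phi$ is Lipschitz in $w$. The Poincar\'e inequality for products of exponential laws \cite{BL97} gives
\[
\operatorname{Var}\Phi\le4\sum_er_e^{-2}\,\E(\partial_e\Phi)^2.
\]
Let $\nu_e$ be the number of $k$ for which $e$ belongs to the almost surely unique maximizer in $W_k$. Then $|\partial_e\Phi|\le A\nu_e/n$. A cell of length $d$ lies in exactly $d$ of the sets $B_k$, so $\nu_e\le d$. A nested set contains at most one cell of length $d$, so the sum of $\nu_e$ over the cells of length $d$ is at most $n$. Therefore
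\[
\operatorname{Var}\Phi\le\frac{4A^2}{n^2}\sum_{d=2}^{n-1}\frac{d\cdot n}{d^2}\le\frac{4A^2\log n}{n}\longrightarrow0.\qedhere
\]
\end{proof}

Conditionally on $W$, the variables $V_k$ are independent, and
\[
\prob(V_k>3\log n+s\mid W)=\min\left\{1,\ e^{-s}\xi_k/n\right\}.
\]
By Lemma \ref{lm:LLN}, the largest of these probabilities tends to $0$, and their sum over $k/n\in J$ tends to $e^{-s}\int_Jx(1-x)\,\rd x$. Both limits hold in probability. Every subsequence therefore has a further subsequence along which they hold almost surely for all rational $s$ and all $J$ with rational endpoints. Along it, the Poisson limit theorem for independent rare events applies conditionally on $W$. The limiting intensity is $x(1-x)e^{-s}\,\rd x\,\rd s$ and is not random, so the unconditional convergence follows.

The highest point of the limiting process has density $x(1-x)\,e^{-s}\exp(-e^{-s}/6)$. The last exchange takes place at time $T$, across the bond $k$ that maximizes $U_k$. This gives the remaining assertions of Theorem \ref{thm:Gumbel}. \qed

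\end{document}
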